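\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}

\title[Restriction in bounded-valued cohomology]{Restriction in bounded-valued cohomology and a truncated transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petrosyan and Vankov that restriction to a subgroup of type $FP_n(R)$ is surjective on $\ell^{\infty}$-cohomology in the top degree $n$. A preimage of a class is obtained by keeping finitely many terms of the formula for the transfer. The argument needs no filling norms and no estimates, and it applies to other rings and coefficients as well.
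\end{abstract}

\maketitle

\section{Introduction}

The $\ell^{\infty}$-cohomology, or bounded-valued cohomology, of a group $G$ is its cohomology with coefficients in the bounded functions from $G$ to a normed module. The theory goes back to Gersten, who showed that its vanishing in degree two detects hyperbolicity among finitely presented groups \cite{Ger_char}. In order to pass this vanishing to subgroups, he proved the following \cite[Theorem 6.3]{Ger_char}.

\begin{theorem}[Gersten]\label{intro_gersten}
If $G$ has a finite $3$-dimensional $K(G,1)$ and $\cd G=2$, then restriction maps $H^2_{(\infty)}(G;V)$ onto $H^2_{(\infty)}(H;V)$, for every finitely presented $H\leq G$ and every normed $\Z$-module $V$.
\end{theorem}

\noindent Petrosyan and Vankov extended this to all dimensions, and to ambient groups which may have torsion and need not be finitely generated \cite[Theorem 1.3]{PV}. Our aim is to give a simpler proof of their theorem.

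\begin{theorem}[Petrosyan--Vankov]\label{intro_main}
Let $R$ be a ring with $\Z\subseteq R\subseteq\Q$, let $G$ be a group with $\cd_R G=n<\infty$, and let $H\leq G$ be of type $FP_n(R)$. For every normed $R$-module $V$, restriction maps $H^n_{(\infty)}(G;V)$ onto $H^n_{(\infty)}(H;V)$.
\end{theorem}

\noindent Theorem \ref{intro_main} is used in \cite{PV} to show that, in a hyperbolic group of rational cohomological dimension two, the subgroups of type $FP_2(\Q)$ are hyperbolic. It also gives non-vanishing of top-degree $\ell^{\infty}$-cohomology for groups such as $\mathrm{SL}(m,\Z)$. Bader, Kropholler and Vankov have since extended the first of these applications to arbitrary rings by means of filling functions \cite{BKV}.

Our proof uses very little about bounded functions, and in Section \ref{sec:applications} it yields the following at no extra cost.

\begin{cor}\label{intro_cor}
Let $R$ be a commutative ring with unit, let $\cd_R G\leq n$, and let $H\leq G$ be of type $FP_n(R)$. Then the following natural maps are surjective:
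\begin{enumerate}[label=(\roman*), nosep]
\item $H^n(G;RG\otimes_{RH}M)\to H^n(H;M)$ for every $RH$-module $M$, and in particular $H^n(G;RG)\to H^n(H;RH)$;
\item $H^n(G;\ell^p(G))\to H^n(H;\ell^p(H))$ for $1\leq p\leq\infty$, if $R\subseteq\R$.
\end{enumerate}
\end{cor}

\subsection{Comments on the proof of Theorem \ref{intro_main}}
The only earlier proof that we know of is the one in \cite{PV}, which develops Gersten's method. There, a resolution for $H$ is induced up to $G$ and embedded in a resolution for $G$ by means of a mapping cylinder. An Eilenberg swindle makes the module of $(n-1)$-cycles free, and an induction shows that the cycle modules of the quotient complex are projective. Gersten's retraction lemma \cite[Proposition 4.4]{Ger_dim2} then gives a retraction of cycle modules which is bounded for suitable filling norms. Finally, $\ell^{\infty}$-cohomology is described by cochains bounded on orbits, and an estimate shows that the retraction pulls such cochains back to such cochains. The subgroup theorems for filling functions in \cite{HMP} and \cite{BKV} also rest on retractions of cycle modules.

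We replace all of these steps by one formula. A resolution of length $n$ for $G$ is already a resolution for $H$, so a class for $H$ is represented by a cochain $\alpha$ on it. On basis elements $e$, we put
$$\beta(e)=\sum_{i=1}^m t_i^{-1}\alpha(t_ie),$$
where $Ht_1,\dots,Ht_m$ are distinct cosets. This is a finite sum of bounded functions, so it is bounded. It defines a cocycle, since $n$ is the top degree. Its restriction agrees with $\alpha$ on the chosen cosets, and by property $FP_n(R)$, finitely many cosets suffice to determine a class.

The ingredients have clear precedents. When $H$ has finite index and all cosets are used, the sum is the classical transfer \cite[III.9]{Brown}. The idea of discarding the summands of a free module that a finitely generated submodule does not involve comes from the proof of Gersten's retraction lemma (see also \cite[Section 2]{HMP}). It is applied there to a retraction, whereas we apply it directly to the cochain. Resolutions of length $n$, on which the cocycle condition is automatic, are also used in \cite{PV}.

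\section{Preliminary results}\label{sec:prelim}

This section recalls the textbook facts that we need. Let $R$ be a commutative ring with unit and let $H\leq G$ be groups. By an \emph{$RG$-resolution} we mean a projective resolution of the trivial left $RG$-module $R$.

We have $\cd_R G\leq n$ if and only if there is an $RG$-resolution $F_*$ with $F_i=0$ for $i>n$ \cite[VIII.2.1]{Brown}. The group $H$ is of \emph{type $FP_n(R)$} if there is an $RH$-resolution $P_*$ with $P_0,\dots,P_n$ finitely generated. Between any two projective resolutions of a module there is an augmentation-preserving chain map, which is unique up to homotopy and is a homotopy equivalence \cite[I.7.5]{Brown}.

Let $F_*$ be an $RG$-resolution. As $RG$ is free over $RH$, it is also an $RH$-resolution. If $A$ is an $RG$-module and $\pi\colon A\to M$ is a homomorphism of $RH$-modules, then the cochain map
\begin{equation}\label{eq:res}
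\Hom_{RG}(F_*,A)\to\Hom_{RH}(F_*,M),\qquad \beta\mapsto\pi\beta,
\end{equation}
induces the usual homomorphism $H^*(G;A)\to H^*(H;M)$, whatever the choice of $F_*$. These groups and this homomorphism are the same over $R$ as over $\Z$. Indeed, for the standard resolution $F_k=R[G^{k+1}]$, cochains are just equivariant functions on $G^{k+1}$.

\section{$\ell^{\infty}$-cohomology of groups}\label{sec:linf}

In this section we recall the definition of the restriction map and prove Theorem \ref{intro_main}.

Let $\Z\subseteq R\subseteq\Q$ and let $V$ be a \emph{normed $R$-module}. Thus $V$ carries a function $\|\cdot\|\colon V\to[0,\infty)$, vanishing only at $0$, with $\|v+w\|\leq\|v\|+\|w\|$ and $\|rv\|\leq|r|\|v\|$. The bounded functions $G\to V$ form an $RG$-module $\ell^{\infty}(G,V)$ under $(gf)(x)=f(g^{-1}x)$. As in \cite{Wienhard} and \cite{PV}, set
$$H^*_{(\infty)}(G;V)=H^*(G;\ell^{\infty}(G,V)).$$
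For $H\leq G$, the \emph{restriction map} $H^*_{(\infty)}(G;V)\to H^*_{(\infty)}(H;V)$ is induced, as in \eqref{eq:res}, by the $RH$-homomorphism
$$\pi\colon\ell^{\infty}(G,V)\to\ell^{\infty}(H,V),\qquad f\mapsto f|_H.$$

We regard $\ell^{\infty}(H,V)$ as an $RH$-submodule of $\ell^{\infty}(G,V)$ by extending functions by zero. If $f\in\ell^{\infty}(H,V)$ and $g\in G$, then $gf$ is supported on $gH$. Hence
\begin{equation}\label{eq:support}
\pi(f)=f,\qquad\text{and}\qquad \pi(gf)=0\ \text{ if } g\notin H.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $F$ be a projective $RG$-module and $K\subseteq F$ a finitely generated $RH$-submodule. For every $RH$-homomorphism $\alpha\colon F\to\ell^{\infty}(H,V)$, there is an $RG$-homomorphism $\beta\colon F\to\ell^{\infty}(G,V)$ such that $\pi\beta=\alpha$ on $K$.
\end{lemma}

\begin{proof}
The module $F$ is a direct summand of a free $RG$-module, to which $\alpha$ extends by zero. So we may assume that $F$ is free, with basis $E$. Written in this basis, a finite generating set of $K$ involves only finitely many elements of $G$. These lie in finitely many distinct cosets $Ht_1,\dots,Ht_m$, so $K$ is contained in the $RH$-span of the elements $t_je$, where $1\leq j\leq m$ and $e\in E$. Define the $RG$-homomorphism $\beta$ by
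$$\beta(e)=\sum_{i=1}^m t_i^{-1}\alpha(t_ie)\in\ell^{\infty}(G,V),\qquad e\in E.$$
Since $t_jt_i^{-1}\notin H$ for $i\neq j$, it follows from \eqref{eq:support} that
$$\pi\beta(t_je)=\sum_{i=1}^m\pi\bigl(t_jt_i^{-1}\alpha(t_ie)\bigr)=\alpha(t_je).$$
Both $\pi\beta$ and $\alpha$ are $RH$-linear, so they agree on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_main}]
Choose an $RG$-resolution $F_*$ with $F_{n+1}=0$ and an $RH$-resolution $P_*$ with $P_n$ finitely generated. Both are $RH$-resolutions, so there is a homotopy equivalence $\iota_*\colon P_*\to F_*$ over $RH$.

Represent a given class in $H^n_{(\infty)}(H;V)$ by a cocycle $\alpha\in\Hom_{RH}(F_n,\ell^{\infty}(H,V))$. Lemma \ref{lem:transfer}, with $K=\iota_n(P_n)$, gives $\beta\in\Hom_{RG}(F_n,\ell^{\infty}(G,V))$ such that $\pi\beta\iota_n=\alpha\iota_n$. As $F_{n+1}=0$, the cochain $\beta$ is a cocycle. As composition with $\iota_*$ is an isomorphism on cohomology, $[\pi\beta]=[\alpha]$. Thus $[\beta]$ restricts to the given class.
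\end{proof}

\begin{rmk}
The restriction map is computed in \cite{PV} on $V$-valued cochains, by composing them with an augmentation-preserving chain map $P_*\to F_*$. Those cochains are obtained from ours by evaluating functions at $1$. Since $(\pi f)(1)=f(1)$, the two descriptions give the same map.
\end{rmk}

\begin{rmk}
The finiteness assumption on $H$ cannot be omitted, even for $n=1$. Let $G$ be free on $a,b$, let $H$ be the subgroup freely generated by $x_k=a^kba^{-k}$ for $k\geq1$, and let $V=\R$. Every derivation $D\colon G\to\ell^{\infty}(G,\R)$ satisfies $\|D(x_k)\|_{\infty}\leq C(2k+1)$ for some constant $C$, and principal derivations are uniformly bounded. Hence the derivation of $H$ which sends $x_k$ to the constant function $k^2$ represents a class outside the image of restriction.
\end{rmk}

\section{Applications}\label{sec:applications}

We now record what the same argument gives for other coefficients.

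\begin{theorem}\label{thm:general}
Let $R$ be a commutative ring with unit, let $\cd_R G\leq n$, and let $H\leq G$ be of type $FP_n(R)$. Let $A$ be an $RG$-module, and let $\pi\colon A\to M$ be an $RH$-linear retraction onto an $RH$-submodule $M$ such that $\pi(gM)=0$ for all $g\in G\smallsetminus H$. Then the induced map $H^n(G;A)\to H^n(H;M)$ is surjective.
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:transfer} and Theorem \ref{intro_main} do not use that $R\subseteq\Q$, and they use nothing about the two coefficient modules except \eqref{eq:support}, which is now a hypothesis. They therefore apply with $A$ and $M$ in place of $\ell^{\infty}(G,V)$ and $\ell^{\infty}(H,V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro_cor}]
For (i), apply Theorem \ref{thm:general} to the projection of $RG\otimes_{RH}M=\bigoplus_{gH\in G/H}\,g\otimes M$ onto $1\otimes M\cong M$. For (ii), embed $\ell^p(H)$ in $\ell^p(G)$ by extending functions by zero, and let $\pi$ be restriction of functions.
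\end{proof}

\section{A question}\label{sec:questions}

Kropholler and Pengitore proved a version of the subgroup theorem for filling functions in which the inclusion is replaced by a coarse embedding, and cohomological dimension by geometric dimension \cite{KP}. Lemma \ref{lem:transfer} uses cosets, so it does not apply to coarse embeddings as it stands.

\begin{ques}
Does Theorem \ref{intro_main} hold for the map induced by a coarse embedding $H\to G$ of countable groups?
\end{ques}

\end{document}
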